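\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\vspace{1mm}\noindent\textit{#1}\par\noindent}

\title{The grasshopper problem in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The grasshopper problem asks for the set of given volume that is most likely to retain a uniformly chosen point after a jump of fixed length in a random direction. In the plane, the disk is known to be optimal for no jump length. We prove that in every dimension $n\geq 3$ the ball is the unique optimal set for all sufficiently short jumps, as had been predicted from simulations and a linear stability analysis. We also show that the ball is locally optimal precisely when the jump length does not exceed its radius. As a consequence of our estimates, for $n \geq 3$ balls of large volume uniquely minimize every nonlocal perimeter whose kernel is radial and has a finite first moment, with no monotonicity assumption on the kernel.
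\end{abstract}

\section{Introduction}

One expects a large collection of particles held together by isotropic attractive forces to form a round droplet. If the attraction weakens monotonically with distance, this is a consequence of symmetrization. Many effective interactions, however, single out a preferred distance, and then the expectation can fail in a rather striking way. The simplest example was proposed by Goulko and Kent \cite{GK}, who were motivated by a question about Bell inequalities \cite{KP}. A grasshopper lands at a random point of a lawn of given area and jumps once, by a fixed distance in a random direction. Which lawn makes it most likely to stay on the grass? They proved that the disk is not the answer for any jump length, however small, and their simulations produced lawns shaped like cogwheels. A similar phenomenon occurs on the two-dimensional sphere \cite{CGKP}.

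In mathematical terms, this is an isoperimetric problem for a nonlocal perimeter
\begin{align}\label{PK}
  \int_\Omega\int_{\R^n\setminus\Omega} K(|x-y|)\intd y\intd x ,
\end{align}
to be minimized among sets $\Omega\subset\R^n$ of given volume. For non-increasing $K\geq0$, balls are minimizers by the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}. Sharp and quantitative versions of this fact are available for fractional perimeters \cite{FS,FFMMM} and for other monotone kernels \cite{Christ,FL}. Without monotonicity, existence of minimizers was studied by Cesaroni and Novaga \cite{CN}. It is also known that \eqref{PK} approaches a multiple of the perimeter when the kernel concentrates at the origin \cite{BBM,Ponce}. This forces large minimizers to be close to balls, but the cogwheels show that it does not force them to be balls. The opposite problem of maximizing the fractional perimeter at fixed classical perimeter was solved recently \cite{FI,Max1,Max2}.

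In the grasshopper problem the kernel is the uniform measure on a sphere of radius $\delta>0$. We thus wish to minimize
\begin{align}\label{Pdelta}
  P_\delta(\Omega):=\fint_{\Sph^{n-1}}\int_{\R^n}\chi_\Omega(x)\big(1-\chi_\Omega(x+\delta e)\big)\intd x\intd e
\end{align}
over $\mathcal A_m:=\{\Omega\subset\R^n \text{ measurable}: |\Omega|=m\}$. The probability of staying on the lawn is $1-P_\delta(\Omega)/m$. Llamas, Kent-Dobias, Chen, Kent and Goulko \cite{LKCKG} discovered that the answer depends on the dimension. They showed that the marginal modes of a flat interface responsible for the cogwheels are absent for $n\geq3$. Their three-dimensional simulations return a solid ball until the jump length is about equal to its radius, after which a cavity opens. To our knowledge, optimality of the ball has not been proved for any $\delta>0$ in any dimension $n\geq3$.

Here we prove it for all $n\geq 3$ and all small $\delta$. Our strategy comes from the work of Muratov and Simon \cite{MS} on drops with dipolar repulsion. They used the fact that a short-range nonlocal term acts like a multiple of the perimeter, not only in the energy but also in its variations. As a result, the rigidity of the disk survives at small positive interaction range. They also observed that the energy at one scale controls the energy at all larger scales. Their exact minimality result was later extended to other kernels and dimensions \cite{MP,GMP}. All of these proofs use a classical perimeter term in the energy to obtain regularity of minimizers.

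There is no such term in \eqref{Pdelta}, and we replace regularity by a comparison between scales. Calibrating with concentric spheres, as in \cite{Cabre,Pagliari}, we split the energy into a potential term and the measure of the \emph{inverted} pairs of points, those for which the inner point lies outside $\Omega$ and the outer point lies inside. This is a nonlocal form of the splitting used by Fusco and Julin \cite{FJ}. We then join two points at a macroscopic distance by a chain of jumps of length $\delta$ along which the radius increases. If the endpoints are inverted, then so is one of the links. Chaining is a familiar device for the energy itself \cite{BBM,EO}. The new point is that for $n\geq3$ it applies to the inverted pairs with an asymptotically sharp constant, because a chain on $\Sph^{n-1}$ with prescribed links can be bent continuously. The number of macroscopic inverted pairs can be computed exactly, and an expansion in spherical harmonics in the manner of Fuglede \cite{Fuglede} concludes the proof.

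Section \ref{sec:main} contains the statements of our results. Section \ref{sec:general} collects representations of the energy and some properties of spherical means. In Section \ref{sec:reduction} we reduce the problem to sets whose boundary lies in a thin shell. Short jumps are treated in Section \ref{sec:short}, jumps comparable to the radius in Section \ref{sec:long}, and general kernels in Section \ref{sec:kernels}.

\section{Main results}\label{sec:main}

We assume $n\geq3$ throughout. Since $P_\delta(R\Omega)=R^nP_{\delta/R}(\Omega)$, it is enough to consider $m=|B|$, where $B$ is the unit ball centered at the origin. We measure the distance of $\Omega\in\mathcal A_{|B|}$ from the unit balls by
\begin{align}\label{alpha}
  \alpha(\Omega):=\inf_{y\in\R^n}\int_{(\Omega-y)\Delta B}d(x)\intd x,\qquad d(x):=\min\big\{\big||x|-1\big|,1\big\}.
\end{align}
By Lemma \ref{lem:center} below, $\alpha(\Omega)$ controls the square of the Fraenkel asymmetry. In particular, it vanishes only for balls. Our first result solves the grasshopper problem for short jumps.

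\begin{thm}\label{thm:short}
There exist $\delta_0,c_0>0$ depending only on $n$ such that for all $0<\delta\leq\delta_0$ and all $\Omega\in\mathcal A_{|B|}$ we have
\begin{align}\label{main}
  P_\delta(\Omega)-P_\delta(B)\geq c_0\,\delta\,\alpha(\Omega).
\end{align}
In particular, $B$ is the unique minimizer of $P_\delta$ over $\mathcal A_{|B|}$, up to translations and null sets.
\end{thm}

Next, we determine exactly when the ball is a local minimizer with respect to the $L^1$-topology. The threshold agrees with the one observed in \cite{LKCKG}.

\begin{thm}\label{thm:local}
\begin{enumerate}[(i)]
\item If $0<\delta\leq1$, there exist $\eps,c>0$ depending only on $n$ and $\delta$ such that $P_\delta(\Omega)-P_\delta(B)\geq c\,\alpha(\Omega)$ for all $\Omega\in\mathcal A_{|B|}$ with $\alpha(\Omega)\leq\eps$.
\item If $\delta>1$, there are sets $\Omega\in\mathcal A_{|B|}$ with $|\Omega\Delta B|$ arbitrarily small and $P_\delta(\Omega)<P_\delta(B)$.
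\end{enumerate}
\end{thm}

\begin{remark}
We do not compute $\delta_0$. Whether the ball is a global minimizer for all $\delta\in(\delta_0,1]$ remains open.
\end{remark}

Every radial nonlocal perimeter is a superposition of the functionals $P_r$. For a nonnegative Borel measure $\nu$ on $(0,\infty)$, let
\begin{align}
  P_\nu(\Omega):=\int_{(0,\infty)}P_r(\Omega)\intd\nu(r).
\end{align}
The choice $\mathrm d\nu=|\Sph^{n-1}|\,r^{n-1}K(r)\intd r$ gives \eqref{PK}. As \eqref{main} is uniform in $\delta$, it shows that monotonicity of the kernel is irrelevant for large masses.

\begin{thm}\label{thm:kernels}
Let $\nu\neq0$ satisfy $\int\min\{r,1\}\intd\nu(r)<\infty$ and
\begin{align}\label{tail}
  \lim_{t\to\infty}\frac{t\,\nu((t,\infty))}{\int_{(0,t]}r\intd\nu(r)}=0.
\end{align}
Then there exists $m_0>0$ such that for all $m\geq m_0$ the minimizers of $P_\nu$ over $\mathcal A_m$ are exactly the balls.
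\end{thm}

Condition \eqref{tail} holds whenever $\int r\intd\nu(r)<\infty$. It also holds for $K(r)=r^{-n-1}\chi_{(1,\infty)}(r)$, the $n$-dimensional version of the truncated dipolar kernel in \cite{MS}.

Finally, non-monotone kernels arise when a fractional perimeter competes with a repulsive term. Novaga and Onoue \cite{NO} proved for such a liquid drop model that rescaled minimizers converge to a ball as the mass tends to infinity. For $n \geq 3$ we obtain that they are balls already at finite mass.

\begin{cor}\label{cor:drop}
Let $s,\lambda\in(0,1)$. Let $g(|\cdot|)\in L^1(\R^n)$ satisfy $0\leq g(r)\leq\lambda r^{-n-s}$ for all $r>0$, and $r^{n+s}g(r)\to0$ as $r\to\infty$. Then for all sufficiently large $m$ the minimizers over $\mathcal A_m$ of
\begin{align}\label{drop}
  \int_\Omega\int_{\R^n\setminus\Omega}\frac{\mathrm dy\intd x}{|x-y|^{n+s}}+\int_\Omega\int_\Omega g(|x-y|)\intd y\intd x
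\end{align}
are exactly the balls.
\end{cor}

\noindent{\em Notation:} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, whose values may vary. We write $B_\rho$ for the open ball of radius $\rho$ about the origin and $P$ for the classical perimeter. We abbreviate $\Sph:=\Sph^{n-1}$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sph)$. If $e$ is uniformly distributed on $\Sph$, its first coordinate has the density $p(\tau):=p_0(1-\tau^2)^{(n-3)/2}\chi_{(-1,1)}(\tau)$, where $p_0=p_0(n)$. Note that $p\leq p_0$. All sets may be taken to be Borel.

\section{General considerations}\label{sec:general}

\subsection{Three representations of $P_\delta$}

We use the symmetric bilinear form
\begin{align}
  I_\delta(f,g):=\fint_\Sph\int_{\R^n}f(x)\,g(x+\delta e)\intd x\intd e,
\end{align}
and identify sets with their characteristic functions in its arguments. Thus $P_\delta(\Omega)=|\Omega|-I_\delta(\Omega,\Omega)$.

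The first representation is in polar coordinates. If $|x|=a$ and $|x+\delta e|=b$, then $e\cdot x/|x|$ and the angle between $x$ and $x+\delta e$ are given by $\tau(a,b)$ and $\gamma(a,b)$, respectively, where
\begin{align}\label{taugamma}
  \tau(a,b)=\frac{b^2-a^2-\delta^2}{2a\delta},\qquad \delta^2=(b-a)^2+4ab\sin^2\frac{\gamma(a,b)}2 .
\end{align}
For a function $u$ on $\Sph$, let $T_\gamma u(\omega)$ be its average over the unit vectors at angle $\gamma$ from $\omega$. Writing $f_a(\omega):=f(a\omega)$ and changing variables from $\tau$ to $b$, we get
\begin{align}\label{polar}
  I_\delta(f,g)=\iint_{|a-b|<\delta<a+b}W(a,b)\,\langle f_a,T_{\gamma(a,b)}g_b\rangle\intd a\intd b,\qquad W(a,b):=\frac{a^{n-2}b}{\delta}\,p(\tau(a,b)).
\end{align}

The second is the expansion about the ball. Let
\begin{align}\label{v}
  v(|x|):=\fint_\Sph\chi_B(x+\delta e)\intd e=\int_{-\infty}^{\tau(|x|,1)}p(\tau)\intd\tau .
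\end{align}
For $\Omega\in\mathcal A_{|B|}$, the function $f:=\chi_\Omega-\chi_B$ has integral zero, so that
\begin{align}\label{expansion}
  P_\delta(\Omega)-P_\delta(B)=2\int_{\R^n}f(x)\big(v(1)-v(|x|)\big)\intd x-I_\delta(f,f).
\end{align}

The third involves the measure of the inverted pairs,
\begin{align}
  D_\delta(\Omega):=\fint_\Sph\int_{\{x\,:\,|x|<|x+\delta e|\}}\big(1-\chi_\Omega(x)\big)\chi_\Omega(x+\delta e)\intd x\intd e .
\end{align}

\begin{lemma}\label{lem:calibration}
For every $\Omega$ of finite measure we have
\begin{align}\label{calibration}
  P_\delta(\Omega)=\int_\Omega h(|x|)\intd x+2D_\delta(\Omega),\qquad h(a):=2\int_0^{\delta/(2a)}p(\tau)\intd\tau .
\end{align}
Moreover, $D_\delta(B)=0$, $0\leq h(1)\leq p_0\delta$ and $|h'(a)|\leq p_0\delta a^{-2}$.
\end{lemma}

\begin{proof}
Put $y=x+\delta e$. By the symmetry $(x,e)\mapsto(y,-e)$, the quantity $P_\delta(\Omega)$ is the integral over $\{|x|<|y|\}$ of
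\[
  |\chi_\Omega(x)-\chi_\Omega(y)|=\chi_\Omega(x)-\chi_\Omega(y)+2\big(1-\chi_\Omega(x)\big)\chi_\Omega(y).
\]
By the same symmetry, the first two terms give the integral over $x\in\Omega$ of the probability that $|y|>|x|$ minus the probability that $|y|<|x|$. As $|y|>|x|$ is equivalent to $e\cdot x/|x|>-\delta/(2|x|)$, this difference is $h(|x|)$. The remaining statements are immediate.
\end{proof}

\subsection{Centering}

We call $\Omega\in\mathcal A_{|B|}$ \emph{centered} if the infimum in \eqref{alpha} is attained at $y=0$.

\begin{lemma}\label{lem:center}
Every $\Omega\in\mathcal A_{|B|}$ has a centered translate. If $\Omega$ is centered and $f=\chi_\Omega-\chi_B$, then
\begin{align}\label{center}
  \int_{B_2}f(x)\frac{x}{|x|}\intd x=0\qquad\text{and}\qquad|\Omega\Delta B|^2\leq C\alpha(\Omega).
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta(x):=(2-|x|)_+$. Then $1-\zeta$ equals $-d$ in $B$ and $d$ outside $B$, and hence
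\[
  \int_{(\Omega-y)\Delta B}d\intd x=\int_B\zeta\intd x-\int_\Omega\zeta(x-y)\intd x .
\]
The last integral is a nonnegative $C^1$-function of $y$ that vanishes at infinity, so it attains its maximum. The vanishing of its gradient at $y=0$ is the first identity in \eqref{center}. Next, $|\{d<t\}|\leq Ct$ for $t\leq1$, and $|\Omega\Delta B|\leq2|B|$. Therefore $d\geq c|\Omega\Delta B|$ on at least half of $\Omega\Delta B$, which gives the inequality.
\end{proof}

\subsection{Spherical means}

The operator $T_\gamma$ is self-adjoint and commutes with rotations. It therefore acts on the spherical harmonics of degree $j$ as multiplication by a real number $\lambda_j(\gamma)$. Applying it to $(x_1+ix_2)^j$ at the point $e_1$ gives Laplace's formula
\begin{align}\label{laplace}
  \lambda_j(\gamma)=\fint_{\Sph^{n-2}}(\cos\gamma+i\xi_1\sin\gamma)^j\intd\xi .
\end{align}

\begin{lemma}\label{lem:means}
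For $0<\gamma\leq\frac\pi2$ and $j\geq2$ we have
\begin{align}\label{gap}
  \lambda_j(\gamma)\leq\Gamma(\gamma):=\cos^2\gamma+\tfrac38\sin^4\gamma ,
\end{align}
and $\Gamma(\gamma)<\cos\gamma$ if $\gamma\leq\frac\pi3$. Furthermore, for $\gamma,\gamma'$ in a compact interval $\mathcal I\subset(0,\pi)$, the operator norm of $T_\gamma-T_{\gamma'}$ on $L^2(\Sph)$ is at most $C_{\mathcal I}|\gamma-\gamma'|^{1/3}$.
\end{lemma}

\begin{proof}
By \eqref{laplace} we have $\lambda_2\leq\cos^2\gamma$ and $\lambda_3\leq\cos^3\gamma$. Let $S:=\sin^2\gamma$ and $X:=1-\xi_1^2$, so that the base in \eqref{laplace} has squared modulus $1-SX\leq 1$. The averages of $X$ and $X^2$ are $\frac{n-2}{n-1}$ and $\frac{n(n-2)}{n^2-1}$. For $j\geq4$ we thus get
\[
  |\lambda_j|\leq\fint_{\Sph^{n-2}}(1-SX)^2\intd\xi=1-S\,\frac{n-2}{n-1}\Big(2-\frac{nS}{n+1}\Big).
\]
For $n=3$ the right-hand side equals $1-S(1-\frac38S)=\Gamma(\gamma)$. For $n\geq4$ it is at most $1-\frac23S(2-S)\leq\Gamma(\gamma)$. With $t=\cos\gamma\in[\frac12,1)$, the inequality $\Gamma(\gamma)<t$ reads $\frac38(1-t)(1+t)^2<t$. It holds because the left-hand side decreases on this interval and equals $\frac{27}{64}$ at $t=\frac12$.

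Finally, \eqref{laplace} gives $|\lambda_j'|\leq j$. The set $\{X\leq t\}$ has measure at most $C\sqrt t$, so on $\mathcal I$ we also have $|\lambda_j|\leq\fint e^{-jSX/2}\intd\xi\leq C_{\mathcal I}\,j^{-1/2}$. The minimum of $j|\gamma-\gamma'|$ and $j^{-1/2}$ is at most $|\gamma-\gamma'|^{1/3}$.
\end{proof}

We will apply this to functions $f=\chi_\Omega-\chi_B$ with $B_{1-L}\subset\Omega\subset B_{1+L}$ for some $L\leq\frac12$. For these we define the height function $u$ and two numbers $Q$ and $Z$ by
\begin{align}\label{uQZ}
  u:=\int_0^\infty f_a\intd a,\qquad Q:=\int_\Sph\int_0^\infty(a-1)f_a\intd a\intd\omega,\qquad Z:=\Big|\int f\intd x\Big|+\Big|\int f\,\frac x{|x|}\intd x\Big| .
\end{align}
Since $f_a$ has the sign of $a-1$, we have
\begin{align}\label{Qcomp}
  (1-CL)\,Q\leq\int|f|\,d\intd x\leq(1+CL)\,Q\qquad\text{and}\qquad\int|f|\,d\intd x\geq cQ.
\end{align}

\begin{lemma}\label{lem:height}
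In this setting, for all $0<\gamma\leq\frac\pi2$ we have
\begin{align}
  \langle u,T_\gamma u\rangle\leq2\Gamma(\gamma)\,Q+C\big(1-\Gamma(\gamma)\big)(Z+Q)^2 .
\end{align}
\end{lemma}

\begin{proof}
Let $\bar u$ be the projection of $u$ onto the harmonics of degree at most one. By \eqref{gap} and $\lambda_0,\lambda_1\leq 1$, we have $\langle u,T_\gamma u\rangle\leq\Gamma\|u\|^2+(1-\Gamma)\|\bar u\|^2$. On each ray, let $u_+$ and $u_-$ be the lengths of $\{f=1\}$ and $\{f=-1\}$. The inner integral in $Q$ is at least $\frac12(u_+^2+u_-^2)\geq\frac12u^2$, and therefore $\|u\|^2\leq2Q$. Moreover,
\[
  \int_\Sph u\intd\omega=\int f\,|x|^{1-n}\intd x\qquad\text{and}\qquad\int_\Sph u\,\omega\intd\omega=\int f\,\frac x{|x|}\,|x|^{1-n}\intd x .
\]
As $\big||x|^{1-n}-1\big|\leq Cd(x)$ on the support of $f$, we get $\|\bar u\|\leq C(Z+Q)$.
\end{proof}

\section{Reduction to a thin shell}\label{sec:reduction}

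We begin by showing that jumps of length $\delta$ control all translations. Let $\varphi(z):=\|\chi_\Omega(\cdot+z)-\chi_\Omega\|_{L^1}$. This function is subadditive, and $\fint_\Sph\varphi(\delta e)\intd e=2P_\delta(\Omega)$.

\begin{lemma}\label{lem:translations}
For every $\Omega$ of finite measure and every $z\in\R^n$ we have
\begin{align}\label{translations}
  \varphi(z)\leq C\Big(1+\frac{|z|}\delta\Big)P_\delta(\Omega)\qquad\text{and}\qquad P_\delta(\Omega)\geq\frac{c\,\delta\,|\Omega|}{\delta+|\Omega|^{1/n}} .
\end{align}
\end{lemma}

\begin{proof}
If $e,e'$ are independent and uniform on $\Sph$, then $e+e'$ has a density proportional to $|x|^{-1}(4-|x|^2)^{(n-3)/2}$ on $B_2$. This is bounded below on $B$, so subadditivity gives $\fint_{B_\delta}\varphi\leq CP_\delta(\Omega)$. For $|z|\leq\delta$ we average $\varphi(z)\leq\varphi(x)+\varphi(z-x)$ over $x\in\frac z2+B_{\delta/2}$ and obtain $\varphi(z)\leq CP_\delta(\Omega)$. A general $z$ is the sum of at most $1+|z|/\delta$ such vectors.

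For the second estimate, choose $\rho$ with $|B_\rho|=2|\Omega|$. Then $\fint_{B_\rho}\varphi\geq2|\Omega|-2|\Omega|^2/|B_\rho|=|\Omega|$, and we apply the first estimate.
\end{proof}

The next lemma expresses the localization of the energy. Its proof is the mollification argument of \cite{BBM,Ponce}. We combine it with the quantitative isoperimetric inequality \cite{FMP}: for every set $G$ with $0<|G|<\infty$ there is a ball $B_G$ of the same volume with
\begin{align}\label{FMP}
  \Big(\frac{|G\Delta B_G|}{|G|}\Big)^2\leq C\,\frac{P(G)-P(B_G)}{P(B_G)} .
\end{align}

\begin{lemma}\label{lem:close}
Let $0<\eta<1$ and $0<\delta\leq\eta^4$. If $\Omega\in\mathcal A_{|B|}$ satisfies $P_\delta(\Omega)\leq P_\delta(B)+\eta^4\delta$, then $\alpha(\Omega)\leq C\eta^{1/2}$.
\end{lemma}

\begin{proof}
As $\alpha\leq2|B|$, we may assume that $\eta$ is small. Let $\kappa:=\frac12\fint_\Sph|e_1|\intd e$. The bound $\|\chi_B(\cdot+z)-\chi_B\|_{L^1}\leq\int_{\partial B}|z\cdot x|\intd\mathcal H^{n-1}(x)$ gives $P_\delta(B)\leq\kappa\delta P(B)$. Hence $P_\delta(\Omega)\leq\delta(\kappa P(B)+\eta^4)$, and Lemma \ref{lem:translations} implies $\varphi(z)\leq C\eta^2$ for $|z|\leq\eta^2$.

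Let $\psi$ be the convolution of $\chi_\Omega$ with a standard mollifier at scale $\eta^2$. The second derivatives of the mollifier have integral zero, so we get
\[
  \|\psi-\chi_\Omega\|_{L^1}\leq C\eta^2\qquad\text{and}\qquad\|D^2\psi\|_{L^1}\leq C\eta^{-2}.
\]
By Taylor's formula,
\[
  2\kappa\delta\int|\nabla\psi|\intd x=\fint_\Sph\int|\delta e\cdot\nabla\psi|\intd x\intd e\leq2P_\delta(\Omega)+C\delta^2\eta^{-2},
\]
and thus $\int|\nabla\psi|\intd x\leq P(B)+C\eta^2$. The coarea formula provides $t\in(\eta,1-\eta)$ such that $G:=\{\psi>t\}$ satisfies $P(G)\leq P(B)+C\eta$. We also have $|G\Delta\Omega|\leq\eta^{-1}\|\psi-\chi_\Omega\|_{L^1}\leq C\eta$. By \eqref{FMP}, $\Omega$ differs from a unit ball by a set of measure at most $C\eta^{1/2}$. The claim follows from $d\leq1$.
\end{proof}

We now fill the deep holes of $\Omega$ and discard its distant parts, by a variant of the truncation in \cite{FMP}. For $0<t<1$ let $\Omega_t:=(\Omega\cup B_{1-t})\cap B_{1+t}$.

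\begin{lemma}\label{lem:truncation}
Let $0<L\leq\frac12$. For every sufficiently large $\Lambda$ there exists $\eps=\eps(n,L,\Lambda)>0$ with the following property. If $\delta\leq\eps$ and $|\Omega\Delta B|\leq\eps$, then for some $t\in[\frac L2,L]$ we have
\begin{align}\label{truncation}
  P_\delta(\Omega)\geq P_\delta(\Omega_t)+\delta\Big(\frac\Lambda2|\Omega\Delta\Omega_t|-\frac2{\Lambda L}\int_{\Omega\Delta B}d\intd x\Big).
\end{align}
\end{lemma}

\begin{proof}
Let $F:=\Omega\setminus B_{1+t}$, $G:=B_{1-t}\setminus\Omega$ and $M(t):=|F|+|G|=|\Omega\Delta\Omega_t|$. Bilinearity gives
\begin{align*}
  P_\delta(\Omega)&=P_\delta(\Omega\cap B_{1+t})+P_\delta(F)-2I_\delta(F,\Omega\cap B_{1+t}),\\
  P_\delta(\Omega\cap B_{1+t})&=P_\delta(\Omega_t)+P_\delta(G)-2I_\delta(G,\R^n\setminus\Omega_t).
\end{align*}
The two interaction terms are at most $|F\cap B_{1+t+\delta}|$ and $|G\setminus B_{1-t-\delta}|$, respectively. For $\eps$ small, the second estimate in \eqref{translations} gives $P_\delta(F)+P_\delta(G)\geq\Lambda\delta M(t)$. Therefore
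\begin{align}\label{trunc1}
  P_\delta(\Omega)\geq P_\delta(\Omega_t)+\Lambda\delta M(t)-2\big(M(t)-M(t+\delta)\big).
\end{align}

We may assume $\Lambda\geq1$ and $\delta\leq\min\{\frac1\Lambda,\frac L4\}$. Let $M_j:=M(\frac L2+j\delta)$ for $0\leq j\leq N:=\lfloor\frac L{2\delta}\rfloor$. We claim that for some $j<N$,
\begin{align}\label{trunc2}
  2(M_j-M_{j+1})\leq\tfrac12\Lambda\delta M_j+\Lambda^{-1}\delta M_0 .
\end{align}
Otherwise $M_0>0$, and with $\mu:=2M_0/\Lambda^2$ we have $M_{j+1}+\mu\leq(1-\frac14\Lambda\delta)(M_j+\mu)$ for all $j<N$. Since $N\delta\geq\frac L4$, this gives $\mu\leq e^{-\Lambda L/16}(M_0+\mu)$, and hence $2\Lambda^{-2}\leq3e^{-\Lambda L/16}$. This is false for $\Lambda$ large. Now \eqref{truncation} follows from \eqref{trunc1}, \eqref{trunc2} and $M_0\leq\frac2L\int_{\Omega\Delta B}d\intd x$.
\end{proof}

\section{The short-range case $\delta\ll1$}\label{sec:short}

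The following proposition is the main step. It bounds the inverted pairs at a fixed angle $\theta$ by the inverted pairs at distance $\delta$, with a constant that becomes sharp as $\theta\to0$.

\begin{prop}\label{prop:chain}
Let $\theta>0$ be sufficiently small depending only on $n$. Let $0<\delta\leq\theta^2$ and $B_{1-\theta^2}\subset\Omega\subset B_{1+\theta^2}$. Then, in the notation of \eqref{uQZ},
\begin{align}\label{chain}
  D_\delta(\Omega)\geq(1-C\theta)\,\frac{p_0\delta}{\theta^2}\Big(Q-\frac12\langle u,T_\theta u\rangle\Big).
\end{align}
\end{prop}

\begin{proof}
For $0<a<b$ and $\gamma\in(0,\pi)$ let
\begin{align}\label{J}
  J(a,b,\gamma):=\big\langle1-(\chi_\Omega)_a,T_\gamma(\chi_\Omega)_b\big\rangle=|\Sph|\int_{O(n)}\big(1-\chi_\Omega(aR\omega)\big)\chi_\Omega(bR\omega')\intd R .
\end{align}
Here $\mathrm dR$ is the Haar probability measure and $\omega,\omega'$ are any two unit vectors at angle $\gamma$. The choice does not matter, since $O(n)$ acts transitively on such pairs. Up to a null set of pairs $(a,b)$, the function $J\geq0$ vanishes outside
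\[
  \mathcal T:=\{(a,b):1-\theta^2<a<b<1+\theta^2\}.
\]

\step{Step 1: Count the inverted pairs at angle $\theta$.}
Inserting $\chi_\Omega=\chi_B+f$, we find for $a<b$ that
\[
  J(a,b,\theta)=\chi_{\{a\geq1\}}\int_\Sph f_b\intd\omega-\chi_{\{b<1\}}\int_\Sph f_a\intd\omega-\langle f_a,T_\theta f_b\rangle .
\]
The integrals of the first two terms over $\{a<b\}$ add up to $Q$. The last term is symmetric in $a$ and $b$. Thus
\begin{align}\label{count}
  \iint_{\mathcal T}J(a,b,\theta)\intd a\intd b=Q-\frac12\langle u,T_\theta u\rangle .
\end{align}

\step{Step 2: Restrict $D_\delta$ to nearly tangential jumps.}
Let $\mathcal T':=\{(a,b)\in\mathcal T:b-a\leq2\theta\delta\}$. For $\theta$ small, \eqref{taugamma} shows that on $\mathcal T'$ we have
\begin{align}\label{tangential}
  (1-\theta)\delta\leq\gamma(a,b)\leq(1+\theta)\delta\qquad\text{and}\qquad|\tau(a,b)|\leq3\theta .
\end{align}
In particular, $W\geq(1-C\theta)p_0/\delta$ on $\mathcal T'$. Formula \eqref{polar}, restricted to $a<b$, gives
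\begin{align}\label{restrict}
  D_\delta(\Omega)\geq(1-C\theta)\frac{p_0}\delta\iint_{\mathcal T'}J\big(a,b,\gamma(a,b)\big)\intd a\intd b .
\end{align}

\step{Step 3: Construct the chains.}
Let $N:=\big\lceil\frac\theta{(1-\theta)\delta}\big\rceil$, so that $\frac\theta\delta\leq N\leq(1+3\theta)\frac\theta\delta$. For $(a,b)\in\mathcal T$ and $0\leq i\leq N$ let $a_i:=a+\frac iN(b-a)$. Then $(a_{i-1},a_i)\in\mathcal T'$. By \eqref{tangential}, the angles $\gamma_i:=\gamma(a_{i-1},a_i)$ satisfy
\begin{align}\label{angles}
  \max_i\gamma_i\leq\theta\leq\sum_{i=1}^N\gamma_i\leq\pi .
\end{align}

Call $\omega_0,\dots,\omega_N\in\Sph$ a \emph{chain} if $\omega_{i-1}$ and $\omega_i$ are at angle $\gamma_i$ for all $i$. We claim that some chain has its endpoints at angle $\theta$. Fix $\omega_0$, $\omega_1$ and a great circle through them. Walking straight along this circle gives a chain whose endpoints are at angle $\sum_i\gamma_i$. Always stepping along it in the direction of $\omega_0$ gives a chain whose endpoints are at angle at most $\max_i\gamma_i$.

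Now rotating $\omega_{i+1},\dots,\omega_N$ about the axis through $\omega_i$ transforms chains into chains. These rotations form the connected group $SO(n-1)$. \emph{Because $n\geq3$}, it acts transitively on the possible positions of $\omega_{i+1}$. Using such rotations for $i=1,\dots,N-1$ in turn, we can deform the first chain continuously into the second. The claim follows from \eqref{angles} and the intermediate value theorem.

\step{Step 4: Conclusion.}
For any points $x_0,\dots,x_N$ we have
\[
  \big(1-\chi_\Omega(x_0)\big)\chi_\Omega(x_N)\leq\sum_{i=1}^N\big(1-\chi_\Omega(x_{i-1})\big)\chi_\Omega(x_i).
\]
We apply this to $x_i=a_iR\omega_i$ with the chain from Step 3 and integrate over $R\in O(n)$. By \eqref{J}, the result no longer refers to the chain:
\[
  J(a,b,\theta)\leq\sum_{i=1}^NJ\big(a_{i-1},a_i,\gamma(a_{i-1},a_i)\big)\qquad\text{for all }(a,b)\in\mathcal T .
\]
Each of the $N$ linear maps $(a,b)\mapsto(a_{i-1},a_i)$ has determinant $1/N$ and sends $\mathcal T$ into $\mathcal T'$. Consequently,
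\[
  \iint_{\mathcal T}J(a,b,\theta)\intd a\intd b\leq N^2\iint_{\mathcal T'}J\big(a,b,\gamma(a,b)\big)\intd a\intd b .
\]
Together with \eqref{count}, \eqref{restrict} and $N\leq(1+3\theta)\theta/\delta$, this is \eqref{chain}.
\end{proof}

The inverted pairs turn out to be worth about twice as much as is needed to compensate the potential term in \eqref{calibration}.

\begin{prop}\label{prop:shell}
There exists $L=L(n)\in(0,\frac12]$ such that for $0<\delta\leq L$ and $B_{1-L}\subset\Omega\subset B_{1+L}$ we have
\begin{align}\label{shell}
  P_\delta(\Omega)-P_\delta(B)\geq\delta\Big(\frac{p_0}2\int_{\Omega\Delta B}d\intd x-CZ\Big).
\end{align}
\end{prop}

\begin{proof}
Let $L=\theta^2$ with $\theta$ small. We have $(1-C\theta)\theta^2\leq1-\Gamma(\theta)\leq\theta^2$. Moreover, $Z\leq C\theta^2$ and $Q\leq C\theta^4$, so that $(Z+Q)^2\leq C(Z+\theta Q)$. Proposition \ref{prop:chain} and Lemma \ref{lem:height} therefore give
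\[
  D_\delta(\Omega)\geq p_0\delta\big((1-C\theta)Q-CZ\big).
\]
On the other hand, the bounds on $h$ in Lemma \ref{lem:calibration} and \eqref{Qcomp} imply
\[
  \int f(x)h(|x|)\intd x\geq-h(1)Z-\int|f|\,\big|h(|x|)-h(1)\big|\intd x\geq-p_0\delta\big(Z+(1+C\theta)Q\big).
\]
By \eqref{calibration} we obtain $P_\delta(\Omega)-P_\delta(B)\geq p_0\delta((1-C\theta)Q-CZ)$. It remains to use \eqref{Qcomp} once more and to fix $\theta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $L$ be as in Proposition \ref{prop:shell}. Let $\Lambda=\Lambda(n)$ be a large constant to be fixed below, and let $\eps$ be given by Lemma \ref{lem:truncation}. By Lemmas \ref{lem:close} and \ref{lem:center}, we can choose $\eta\in(0,1)$ so small that every centered set satisfying the assumptions of Lemma \ref{lem:close} has $|\Omega\Delta B|\leq\eps$. Set $\delta_0:=\min\{L,\eps,\eta^4\}$.

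Let $\delta\leq\delta_0$, and assume without loss of generality that $\Omega$ is centered. If $P_\delta(\Omega)>P_\delta(B)+\eta^4\delta$, then \eqref{main} holds with $c_0=\eta^4/(2|B|)$. Otherwise Lemma \ref{lem:truncation} provides a set $\Omega_t$, and we put $M:=|\Omega\Delta\Omega_t|$. By $|\Omega|=|B|$ and \eqref{center}, the number $Z$ associated with $\Omega_t$ is at most $2M$. We also have $\int_{\Omega_t\Delta B}d\intd x\geq\alpha(\Omega)-M$. Adding \eqref{truncation} and \eqref{shell} for $\Omega_t$, we get
\[
  \frac{P_\delta(\Omega)-P_\delta(B)}\delta\geq\Big(\frac{p_0}2-\frac2{\Lambda L}\Big)\alpha(\Omega)+\Big(\frac\Lambda2-C\Big)M .
\]
Here $C$ does not depend on $\Lambda$. For $\Lambda$ large, the right-hand side is at least $\frac{p_0}4\alpha(\Omega)$.
\end{proof}

\section{The long-range case $\delta\sim1$}\label{sec:long}

For fixed $\delta$ we can work directly with the expansion \eqref{expansion}, in the spirit of \cite{Christ,FL}. To control the parts of $\Omega\Delta B$ away from the sphere, we use the estimate of Strichartz and Littman \cite{Strichartz,Littman} that averaging over spheres of fixed radius is bounded from $L^{(n+1)/n}(\R^n)$ to $L^{n+1}(\R^n)$. By H\"older's inequality, it implies
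\begin{align}\label{improving}
  I_\delta(F,G)\leq C_\delta\big(|F|\,|G|\big)^{\frac n{n+1}}
\end{align}
for all sets $F,G$ of finite measure.

\begin{proof}[Proof of Theorem \ref{thm:local}]
We start with (i), and allow all constants to depend on $\delta$. Let $\Omega$ be centered with $\alpha:=\alpha(\Omega)>0$ small, and put $L:=\alpha^{1/10}$. We split
\[
  \chi_\Omega-\chi_B=f+g,\qquad f:=\chi_{\Omega_L}-\chi_B ,
\]
and define $u,Q,Z$ by \eqref{uQZ}. Then $M:=\int|g|\intd x\leq\alpha/L$ and $Q\leq C\alpha$. As in the proof of Theorem \ref{thm:short}, we have $Z\leq2M$. Let $\gamma_0:=\gamma(1,1)$ and $\beta:=W(1,1)=p(\delta/2)/\delta>0$. Note that $\cos\gamma_0=1-\delta^2/2$, so that $0<\gamma_0\leq\frac\pi3$.

\step{Step 1: The linear term.}
As $\delta\leq1$, the function $\tau(a,1)=\frac{1-\delta^2}{2a\delta}-\frac a{2\delta}$ is decreasing in $a$. By \eqref{v}, the function $v$ is therefore non-increasing. It is smooth near $a=1$, with $v'(1)=-\beta\cos\gamma_0<0$. It follows that $v(1)-v(|x|)$ has the sign of $|x|-1$ and modulus at least $c\,d(x)$. Hence
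\begin{align}\label{loc1}
  2\int(f+g)\big(v(1)-v(|x|)\big)\intd x\geq(2\beta\cos\gamma_0-CL)\,Q+c\int|g|\,d\intd x .
\end{align}

\step{Step 2: The quadratic terms involving $g$.}
By \eqref{improving}, \eqref{center} and $\frac n{n+1}\geq\frac34$,
\begin{align}\label{loc2}
  |I_\delta(f+g,f+g)-I_\delta(f,f)|\leq C\big(M\,|\Omega\Delta B|\big)^{\frac n{n+1}}\leq C\big(\alpha^{\frac9{10}+\frac12}\big)^{\frac34}=C\alpha^{\frac{21}{20}} .
\end{align}

\step{Step 3: The quadratic term in the shell.}
For $|a-1|,|b-1|\leq L$ we have $|W(a,b)-\beta|+|\gamma(a,b)-\gamma_0|\leq CL$. Thus \eqref{polar} and Lemma \ref{lem:means} give
\[
  \big|I_\delta(f,f)-\beta\langle u,T_{\gamma_0}u\rangle\big|\leq CL^{1/3}\Big(\int\|f_a\|\intd a\Big)^2 .
\]
The radii with $|a-1|\leq\sqrt\alpha$ contribute at most $C\sqrt\alpha$ to the last integral. For the others we use the Cauchy--Schwarz inequality and $\int|a-1|\,\|f_a\|^2\intd a=Q$. We obtain $(\int\|f_a\|\intd a)^2\leq C\alpha|\log\alpha|$. By Lemma \ref{lem:height}, it follows that
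\begin{align}\label{loc3}
  I_\delta(f,f)\leq2\beta\,\Gamma(\gamma_0)\,Q+C\alpha^{\frac95}+C\alpha^{\frac{31}{30}}|\log\alpha| .
\end{align}

\step{Step 4: Conclusion.}
We have $\Gamma(\gamma_0)<\cos\gamma_0$ by Lemma \ref{lem:means}. Inserting \eqref{loc1}, \eqref{loc2} and \eqref{loc3} into \eqref{expansion}, we get for small $\alpha$ that
\[
  P_\delta(\Omega)-P_\delta(B)\geq c\Big(Q+\int|g|\,d\intd x\Big)-C\alpha^{\frac{31}{30}}|\log\alpha| .
\]
By \eqref{Qcomp}, the bracket is at least $c\alpha$. This proves (i).

For (ii), let $0<t<\min\{\delta-1,\frac12\}$. Put $G:=\delta e_1+B_t$ and $\Omega:=(B\setminus B_t)\cup G$. Then $G$ is disjoint from $B$, so $|\Omega|=|B|$. No point of $B_t$ is at distance $\delta$ from a point of $B$, so that $I_\delta(B\setminus B_t,B\setminus B_t)=I_\delta(B,B)$. Every sphere of radius $\delta$ centered in $G$ meets both $B_t$ and the complement of $B$. It therefore meets the interior of $B\setminus B_t$, which gives $I_\delta(G,B\setminus B_t)>0$. Hence $I_\delta(\Omega,\Omega)>I_\delta(B,B)$, and $t$ can be taken arbitrarily small.
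\end{proof}

\section{General radial kernels}\label{sec:kernels}

To superpose different jump lengths, we need a rough bound that also covers long jumps.

\begin{lemma}\label{lem:rough}
For all $\delta>0$ and $\Omega\in\mathcal A_{|B|}$ we have $|P_\delta(\Omega)-P_\delta(B)|\leq C(1+\delta^{-1})\,\alpha(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be centered. We estimate the two terms in \eqref{expansion}. On $[\frac12,\frac32]$ the function $v$ vanishes if $\delta>3$. If $\delta\leq3$, it has Lipschitz constant at most $C/\delta$ there, by \eqref{v} and $p\leq p_0$. Since $0\leq v\leq1$, we get $|v(|x|)-v(1)|\leq C(1+\delta^{-1})d(x)$ for all $x$. This bounds the first term.

By symmetry,
\[
  |I_\delta(f,f)|\leq2\int_{\Omega\Delta B}\fint_\Sph\chi_{\{d(x+\delta e)\leq d(x)\}}\intd e\intd x .
\]
If $d(x)\leq\frac12$, the condition $d(x+\delta e)\leq d(x)$ confines $e\cdot x/|x|$ to an interval of length at most $4d(x)/\delta$. The inner average is then at most $4p_0d(x)/\delta$. If $d(x)>\frac12$, it is at most $2d(x)$.
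\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
Write $m=R^n|B|$, and write a set in $\mathcal A_m$ as $R\Omega$ with $\Omega\in\mathcal A_{|B|}$. The ball has finite energy, since $P_r(B_R)\leq C_R\min\{r,1\}$. With $t:=\delta_0R$, Theorem \ref{thm:short} and Lemma \ref{lem:rough} give
\begin{align*}
  P_\nu(R\Omega)-P_\nu(B_R)&=R^n\int\big(P_{r/R}(\Omega)-P_{r/R}(B)\big)\intd\nu(r)\\
  &\geq R^n\alpha(\Omega)\Big(\frac{c_0\delta_0}t\int_{(0,t]}r\intd\nu(r)-C\nu((t,\infty))\Big).
\end{align*}
By \eqref{tail}, the bracket is positive for all large $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drop}]
Let $\sigma(r):=r^{n+s}g(r)\in[0,\lambda]$. We evaluate \eqref{drop} at $R\Omega$ with $\Omega\in\mathcal A_{|B|}$, and may assume that the value is finite. Up to a positive factor and an additive constant independent of $\Omega$, it equals $\int_0^\infty(1-\sigma(Rr))P_r(\Omega)\,r^{-1-s}\intd r$.

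Let $\Delta_r:=P_r(\Omega)-P_r(B)$ and $k(r):=\min\{(r/\delta_0)^{n+s},1\}$. The kernel $k(r)r^{-n-s}$ is non-increasing and integrable on $\R^n$. The Riesz rearrangement inequality therefore gives $\int_0^\infty k(r)\Delta_r\,r^{-1-s}\intd r\geq0$. It remains to bound
\begin{align}\label{rest}
  \int_0^\infty\big(1-k(r)-\sigma(Rr)\big)\Delta_r\,r^{-1-s}\intd r
\end{align}
from below. Choose $\rho\in(0,\delta_0)$ with $k(\rho)\leq\frac{1-\lambda}2$. On $(0,\rho)$ the first factor is at least $\frac{1-\lambda}2$, and Theorem \ref{thm:short} applies. On $(\rho,\infty)$ we have $(1-k(r))\Delta_r\geq0$ by the same theorem, and we estimate the term with $\sigma$ by Lemma \ref{lem:rough}. Thus \eqref{rest} is at least
\[
  \alpha(\Omega)\Big(c_0\,\frac{1-\lambda}2\int_0^\rho r^{-s}\intd r-C(1+\rho^{-1})\int_\rho^\infty\sigma(Rr)\,r^{-1-s}\intd r\Big).
\]
The last integral tends to zero as $R\to\infty$, which concludes the proof.
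\end{proof}

\end{document}
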